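\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sir{\mathsf{SIR}}
\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}
\def\Ps{P_{\rm s}}
\def\xic{\xi_{\rm c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Meta Distribution of the SIR with Interacting Queues:\\ The Exact Stability Threshold of Dense Poisson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The meta distribution of the SIR is well understood if all transmitters are backlogged. If packets arrive at random, the queues interact through the interference, and only bounds and mean-field approximations have been available for the meta distribution and for the largest sustainable arrival rate.

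This paper determines both for the static Poisson bipolar network with ALOHA and Rayleigh fading, in the dense regime where the transmit probability $p$ tends to $0$ while $\lambda p$ is fixed. If $e^{-G}$ is the success probability of the backlogged network, the critical arrival rate is asymptotically $p\,a_*(G)$, where
\[ a_*(G)=\max_{0\le u\le 1}\; u^{-u/(1-u)}\,e^{-1-G(1+u)/2}. \]
Below it, all but a vanishing fraction of the links are stable. Above it, all but a vanishing fraction are saturated. For $G>1$, the limiting meta distribution jumps at the threshold.

The threshold obeys Maxwell's equal-area rule. For $G>1$ it differs from both values suggested by the usual fixed-point equation, $e^{-G}$ and $1/(eG)$, and the discrepancy grows exponentially in $G$. Moreover, the hysteresis commonly associated with ALOHA disappears: the limits are the same for all initial backlogs.
\end{abstract}

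\section{Introduction}
\subsection{Motivation}
The meta distribution \cite{H16} describes how reliability varies from link to link in a wireless network. In \cite{H16}, every interferer always has a packet to send. In a network that carries traffic, a link interferes only while its buffer is non-empty, and how often this is the case depends on its own reliability. The link reliabilities then determine each other through an infinite system of interacting queues.

The first question about such a system is how much traffic it can carry. A Poisson point process (PPP) contains arbitrarily dense clusters, so some links are unstable at every positive arrival rate. For this reason, \cite{Z16} introduced the \emph{critical arrival rate}, the largest rate at which at most a fraction $\varepsilon$ of the links is unstable. Only bounds and approximations for it are known, and finding it is stated as an open question in \cite{YQP}.

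We answer this question in the dense regime considered in \cite[Cor.~1]{H16}, where the link density $\lambda$ grows and the transmit probability $p$ shrinks with $\lambda p$ fixed. Since each link has many weak neighbors, one may expect the mean-field approximation to be exact. However, its fixed-point equation can have two stable solutions, a free-flowing and a congested one, and it does not say which of them applies. We show that the choice is made by rare regions of the PPP. Dense clusters are always congested, and voids never are. Depending on the arrival rate, one of the two states spreads from these regions and takes over the network.

\subsection{Contributions}
For the dense regime, we obtain the following results.
\begin{itemize}
\item We give the critical arrival rate explicitly. It does not depend on $\varepsilon$.
\item We find the limiting meta distribution on both sides of the threshold and show when it is discontinuous.
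\item We show that the dominant-system bound and the fixed point reached from the empty network both miss the threshold, in opposite directions and by unbounded factors.
\item We prove that the long-run success probability does not depend on the initial backlogs.
\end{itemize}
The results concern the actual queueing system, with infinite buffers and untruncated power-law path loss. No independence between the queues is assumed. They are asymptotic in $p$; a formula for fixed $p$ is not claimed.

\subsection{Related work}
Sufficient and necessary conditions for $\varepsilon$-stability are derived in \cite{Z16} by comparison with simpler systems, among them the dominant system of \cite{RE88}, in which all interferers are backlogged. The meta distribution with queues is approximated in \cite{C19,YQ19,YQP} by fixed-point equations that treat the queues as independent.

Exact stability conditions are known for other models. They include networks whose nodes are redrawn in each slot \cite{SH10}, spatial birth-death networks \cite{SB17}, and ALOHA on a single collision channel with many users \cite{BMP12}. In our notation, the threshold in the symmetric case of \cite{BMP12} is the dominant-system value $e^{-G}$. The bistability of ALOHA goes back to \cite{CH75}, and metastability in a single cell is studied in \cite{AAB}.

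The selection mechanism has precedents in other fields. The equal-area rule governs equilibrium systems with long-range forces \cite{LP66} and spatially coupled recursions \cite{KRU,Y14}; our Lemma \ref{lem:profile} is a planar version of the potential argument used for the latter. In bistable particle systems, the prevailing phase is identified by block constructions in \cite{DN94,N94}. These results do not apply here, because queues have unbounded memory. While a congested region is cleared from its boundary, its interior keeps accumulating packets, so the clearing time can be exponential in its radius. We handle this, together with the permanent defects of the PPP, by a hierarchical renormalization in the spirit of \cite{G01}.

\subsection{The meta distribution with queues}
Let $\Phi$ be the process of links, let $\xi$ be the packet arrival rate per link, and let $\sir(t)$ be the SIR that the typical link would see if it transmitted in slot $t$.
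\begin{definition}[Meta distribution and critical arrival rate]
For initially empty buffers, let $\Ps\triangleq\lim_{t\to\infty}\P(\sir(t)>\theta\mid\Phi)$. The meta distribution is $\bar F(\theta,x)\triangleq\P(\Ps>x)$. For $\varepsilon\in(0,1)$, the critical arrival rate \cite{Z16} is
\[ \xic(\varepsilon)\triangleq\sup\{\xi\colon \P(p\Ps\le\xi)\le\varepsilon\}. \]
\end{definition}
The existence of the limit is shown in Sec.~\ref{sec:stat}.

\section{Poisson Bipolar Networks with Queues}
\subsection{System model}
The receivers $y_i$ form a PPP of intensity $\lambda$ in $\R^2$. The transmitter $x_i$ of link $i$ lies at distance $R$ from $y_i$ in an independent uniform direction. The typical link $o$, with its receiver at the origin $o$, is added to the process. The locations do not change over time. The path loss exponent is $\alpha=2/\delta>2$, and the fading is Rayleigh, independent across transmitter-receiver pairs and slots.

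Link $i$ holds $Q_i(t)$ packets at the start of slot $t$, and $B_i(t)\triangleq\one(Q_i(t)>0)$. With probability $p$, it is allowed to transmit ($T_i(t)=1$), and it does so if $B_i(t)=1$. The packet leaves if the SIR exceeds $\theta$. With probability $\xi$, a new packet arrives ($A_i(t)=1$). Let
\[ K(y)\triangleq\frac{\theta R^\alpha}{\theta R^\alpha+\|y\|^\alpha},\qquad k_{ij}\triangleq K(y_i-x_j). \]
Given the set of transmitting links, the SIRs are independent, and the one at $y_i$ exceeds $\theta$ with probability $\Pi_i(t)\triangleq\prod_{j\ne i}(1-k_{ij}T_j(t)B_j(t))$. Hence the system can be realized as
\begin{equation}
Q_i(t+1)=(Q_i(t)-S_i(t))^++A_i(t),\qquad S_i(t)=T_i(t)\one(U_i(t)\le\Pi_i(t)),
\label{rec}
\end{equation}
where the $U_i(t)$ are uniform on $[0,1]$ and all $A_i(t)$, $T_i(t)$, $U_i(t)$ are independent. This update is monotone in the queue lengths and in the arrivals.

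Given the past, $S_i(t)=1$ with probability $pP_i(t)$, where $P_i(t)\triangleq\prod_{j\ne i}(1-pk_{ij}B_j(t))$. We have
\begin{equation}
e^{-V_{y_i}(t)/(1-p)}\le P_i(t)\le e^{-V_{y_i}(t)+p},\qquad V_y(t)\triangleq p\sum_jK(y-x_j)B_j(t).
\label{PV}
\end{equation}

In the \emph{dense regime}, $\alpha,\theta,R$, $\tau>0$, and $a\in(0,1]$ are fixed, and
\[ \lambda=\tau/p,\qquad \xi=ap,\qquad p\to0. \]
(For $a>1$, every link is trivially unstable.) We set
\[ G\triangleq\tau\int_{\R^2}K(y)\dd y=\tau\pi R^2\theta^\delta\Gamma(1+\delta)\Gamma(1-\delta), \]
so that $e^{-G}$ is the success probability of the backlogged network.

\subsection{The stationary regime}\label{sec:stat}
We use the construction of Loynes \cite{L62}. Fix $\Phi$ and start the system empty at time $-n$. As $n\to\infty$, the queue lengths increase to limits in $\{0,1,\ldots,\infty\}$, the services decrease, and the limits satisfy \eqref{rec}. The resulting process is stationary, and it is ergodic since it is a shift-equivariant function of an iid sequence. Let $\Ps^{(i)}\triangleq\E(P_i(0)\mid\Phi)$ in this stationary regime. From the empty state, $\P(\sir(t)>\theta\mid\Phi)$ decreases to $\Ps^{(o)}=\Ps$.

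If $\Ps^{(i)}>a$, then $Q_i(0)\le1+\sup_{n\ge 0}\sum_{t=-n}^{-1}(A_i(t)-S_i(t))<\infty$ a.s., and we call link $i$ \emph{stable}. If $\Ps^{(i)}<a$, then $Q_i(0)\ge\sum_{t=-n}^{-1}(A_i(t)-S_i(t))\to\infty$, so $Q_i\equiv\infty$, and we call the link \emph{saturated}.

We also consider arbitrary finite initial backlogs, which may depend on $\Phi$ and $p$. For those, let $\underline P$ and $\overline P$ be the lower and upper limits of $n^{-1}\sum_{t<n}\P(\sir(t)>\theta\mid\Phi)$. By monotonicity,
\begin{equation}
\underline P\le\overline P\le\Ps,
\label{order}
\end{equation}
with equalities if the buffers are initially empty.

\subsection{The threshold}
If a fraction $\rho$ of the links is busy everywhere, the success probability is about $e^{-G\rho}$. This leads to the mean-field equation
\begin{equation}
\rho=\min\{1,ae^{G\rho}\}.
\label{mf}
\end{equation}
We associate with it the potential
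\[ W_a(u)\triangleq u\log(u/a)-u-Gu^2/2,\qquad u\in[0,1]. \]
Since $W_a'(u)=\log(ue^{-Gu}/a)$ and $ue^{-Gu}$ is unimodal, the only possible local minimizers are $1$ and the smallest root $\rho(a)$ of $\rho e^{-G\rho}=a$. A direct calculation gives
\[ W_a(u)-W_a(1)=(1-u)\log\frac a{\chi(u)},\qquad \chi(u)\triangleq u^{-u/(1-u)}e^{-1-G(1+u)/2}, \]
where by continuity $\chi(0)=e^{-1-G/2}$ and $\chi(1)=e^{-G}$. Define
\begin{equation}
a_*=a_*(G)\triangleq\max_{0\le u\le1}\chi(u).
\label{astar}
\end{equation}
Then $e^{-G}\le a_*\le e^{-G/2}$. The unique global minimizer of $W_a$ is $\rho(a)<1$ if $a<a_*$, and it is $1$ if $a>a_*$. Our main result is that the network selects this global minimizer.

\begin{theorem}[Limiting meta distribution]\label{thm}
In the dense regime, the following holds.
\begin{enumerate}
\item[(a)] If $a<a_*$, then $\Ps\to e^{-G\rho(a)}=a/\rho(a)$ in probability, and the typical link is stable with probability tending to $1$.
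\item[(b)] If $a>a_*$, then $\Ps\to e^{-G}$ in probability, and the typical link is saturated with probability tending to $1$.
\end{enumerate}
In both cases, $\underline P$ and $\overline P$ have the same limit as $\Ps$, for any finite initial backlogs.
\end{theorem}
{\em Proof: See Secs.~\ref{sec:tools}--\ref{sec:rec}.}

So $\bar F(\theta,x)$ tends to a unit step in $x$, located at $e^{-G\rho(a)}$ or at $e^{-G}$. The concentration found in \cite[Cor.~1]{H16} survives the queueing interaction.

\begin{corollary}[Critical arrival rate]
For each $\varepsilon\in(0,1)$,
\[ \lim_{\substack{p\to0\\ \lambda p=\tau}}\frac{\xic(\varepsilon)}p=a_*(G). \]
\end{corollary}
\begin{IEEEproof}
The probability $\P(p\Ps\le\xi)$ is non-decreasing in $\xi$. By Thm.~\ref{thm}, it tends to $0$ if $a<a_*$ and to $1$ if $a_*<a\le1$.
\end{IEEEproof}

\begin{corollary}[Discontinuous transition]\label{cor:jump}
If $G\le1$, then $a_*=e^{-G}$. If $G>1$, then $a_*=u_*e^{-Gu_*}$, where $u_*\in(0,1)$ is the unique solution of
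\[ G=\frac{2(u_*-1-\log u_*)}{(1-u_*)^2}, \]
and the limit of $\Ps$ drops from $e^{-Gu_*}$ to $e^{-G}$ as $a$ crosses $a_*$. Moreover,
\[ e^{-G}<a_*<\frac1{eG}\quad(G>1),\qquad\qquad a_*\sim e^{-1-G/2}\quad(G\to\infty). \]
\end{corollary}
\begin{IEEEproof}
We have
\[ (\log\chi)'(u)=\frac{u-1-\log u}{(1-u)^2}-\frac G2=\sum_{k\ge2}\frac{(1-u)^{k-2}}k-\frac G2, \]
which decreases strictly from $\infty$ to $(1-G)/2$. This identifies the maximizer in \eqref{astar} and gives $a_*>e^{-G}$ for $G>1$. In that case $u_*$ is an interior global minimizer of $W_{a_*}$, so $u_*=\rho(a_*)$ and $a_*\le1/(eG)$. Equality would make $W_{a_*}$ strictly decreasing, which is impossible. Lastly, $u_*\to0$ as $G\to\infty$, and $e^{-1-G/2}\le a_*\le u_*^{-u_*/(1-u_*)}e^{-1-G/2}$.
\end{IEEEproof}

\subsection{Comparison with the mean-field approximation}
Let $G>1$. Iterating \eqref{mf} from $\rho=1$ predicts stability for $a<e^{-G}$, which is also the dominant-system bound. Iterating it from $\rho=0$ predicts stability for $a<1/(eG)$. By Cor.~\ref{cor:jump}, neither threshold is correct; see Table \ref{tab}. The correct one is characterized by the equal-area rule
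\[ \int_{\rho(a_*)}^1\big(\log(ue^{-Gu})-\log a_*\big)\dd u=0. \]
The exponent $G/2$ has a simple interpretation. The outcome is decided at the boundary of a congested region, and a link at the edge of a congested half-plane receives half of the interference of the backlogged network.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c||c|c|}
\hline
$G$ & $e^{-G}$ & $a_*(G)$ & $1/(eG)$ & $\Ps$ just below $a_*$ & $\Ps$ just above $a_*$\\ \hline\hline
1 & 0.368 & 0.368 & 0.368 & 0.37 & 0.37\\ \hline
2 & 0.135 & 0.168 & 0.184 & 0.53 & 0.14\\ \hline
4 & 0.018 & 0.053 & 0.092 & 0.76 & 0.018\\ \hline
8 & 0.00034 & 0.0068 & 0.046 & 0.94 & 0.00034\\ \hline
\end{tabular}
\caption{The exact threshold, the two mean-field thresholds, and the jump of the limiting success probability.}
\label{tab}
\end{table}

\section{Profiles and Isolated Queues}\label{sec:tools}
\subsection{Conventions}
Throughout, $p$ is sufficiently small, $c$ denotes positive constants that do not depend on $p$, and $D(z,r)$ is the closed disk of radius $r$ at $z$. We set
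\[ N\triangleq\lceil p^{-3/2}\rceil,\qquad H\triangleq\lceil p^{-1/4}\rceil. \]
An event is \emph{negligible} if its probability is at most $\exp(-p^{-c})$. A union of polynomially many (in $1/p$) negligible events is negligible.

A random set is \emph{$\kappa$-sparse} if it contains each given finite set $F$ with probability at most $\kappa^{|F|}$. The union of two $\kappa$-sparse sets is $2\sqrt\kappa$-sparse. If each element is present with probability at most $\kappa$ and the dependency graph has degree less than $\Delta$, the set is $\kappa^{1/\Delta}$-sparse.

Let $J(y)\triangleq\tau\E K(y-Re)$, where $e$ is uniform on the unit circle. Then $J$ is even and $\int J=G$. A \emph{profile} is a measurable function $w\colon\R^2\to[0,1]$. For Poisson links of intensity $\tau/p$, Campbell's theorem gives
\begin{equation}
\E\Big[p\sum_jK(y-x_j)w(y_j)\Big]=(J*w)(y).
\label{campbell}
\end{equation}
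Since $\nabla\log K$ is bounded, $K(y')\le e^{c\|y-y'\|}K(y)$. Hence $J*w$ is Lipschitz, and sums like the one in \eqref{campbell} are controlled on a disk by their values on a finite net. By the Chernoff bound, such a sum is within any fixed $\eta>0$ of its mean, uniformly for $y$ in a fixed disk, with probability at least $1-e^{-c/p}$.

\subsection{Profiles}
The first lemma provides an island of the favored state that sustains itself when surrounded by the worst possible environment.
\begin{lemma}[Self-sustaining profiles]\label{lem:profile}
\begin{enumerate}
\item[(a)] If $0<b<a_*$ and $\eta>0$, there is a profile $w$ such that $\{w<1\}$ is bounded, $w=be^{J*w}$ on $\{w<1\}$, and $(J*w)(o)\le G\rho(b)+\eta$.
\item[(b)] If $b>a_*$, there is a profile $w$ with bounded support such that $w\le be^{J*w}$ everywhere and $be^{(J*w)(o)}>1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\bar u$ be the global minimizer of $W_b$, and let $D=D(o,r)$. Consider profiles that equal $1$ outside $D$ in case (a) and $0$ outside $D$ in case (b). Let $\mathcal Tw$ be $\min\{1,be^{J*w}\}$ on $D$ and $w$ outside $D$, and define
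\[ \mathcal E(w)\triangleq\int_DW_b(w)+\frac14\iint J(y-y')(w(y)-w(y'))^2\dd y\,\dd y'. \]
With $\psi(u)=u\log(u/b)-u$ and $g=\mathcal Tw-w$, expanding the squares yields
\[ \mathcal E(\mathcal Tw)-\mathcal E(w)=\int_D\big[\psi(w+g)-\psi(w)-g\,(J*w)\big]-\frac12\int g\,(J*g). \]
The first integral is non-positive, because $\min\{1,be^v\}$ minimizes $\psi(u)-uv$ over $u\in[0,1]$. The second integral is non-negative if $g$ does not change sign.

Start from $w_0=\bar u$ on $D$. In case (a), $\mathcal Tw_0\ge w_0$, and in case (b), $\mathcal Tw_0\le w_0$. So the iterates are monotone, $\mathcal E$ does not increase along them, and they converge to a fixed point $w$. Since $\int_D\int_{D^{\rm c}}J(y-y')\dd y'\dd y=o(|D|)$ as $r\to\infty$,
\[ \int_DW_b(w)\le\mathcal E(w_0)=|D|W_b(\bar u)+o(|D|). \]
The minimizer $\bar u$ is unique, so $\int_D|w-\bar u|=o(|D|)$, and hence $\int_D|J*w-G\bar u|=o(|D|)$. For large $r$, there is thus a point where $J*w$ is as close to $G\bar u$ as we wish. Translate this point to the origin. In case (b), note that $be^G>1$.
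\end{IEEEproof}

\subsection{Comparison with isolated queues}
Consider a single queue that follows \eqref{rec} with independent Bernoulli arrivals and services of rates $ap$ and $\mu p$. Let $\varphi_\sigma(q,\mu)$ be the probability that it is non-empty after $\sigma$ slots if it starts with $q\le\infty$ packets. This is non-decreasing in $q$, and $\varphi_0(q,\mu)=\one(q>0)$.

\begin{lemma}[Comparison]\label{lem:comp}
Fix $c_0,r,\eta>0$ and $\gamma\in(0,1)$.
\begin{enumerate}
\item[(a)] Uniformly in $\mu\in[a,1]$, $\varphi_N(0,\mu)\ge a/\mu-o(1)$. Uniformly in $a/\mu\le\gamma$, $q\le H$, and $\sigma\ge N$, $\varphi_\sigma(q,\mu)\le a/\mu+o(1)$.
\item[(b)] Let $I$ be a set of at most $c_0/p$ links, and let $\mu_j\in[a,1]$. Suppose their queues follow the recursion in \eqref{rec} with any services $S_j(t)\le T_j(t)$ that, given the past, are independent of $A_j(t)$. Let $\zeta$ be the first slot $t\ge 0$ in which some $j\in I$ has conditional service probability below $p\mu_j$. Outside an event that is negligible uniformly in the initial state,
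\begin{equation}
p\sum_{j\in I}K(y-x_j)\varphi_\sigma(Q_j(t),\mu_j)\le p\sum_{j\in I}K(y-x_j)\varphi_{\sigma+t}(Q_j(0),\mu_j)+\eta
\label{comp}
\end{equation}
for all $t\le\min\{\zeta,N\}$, all $\sigma\le N$, and all $y$ in a given disk of radius $r$. If ``below'' is replaced by ``above'', the reverse inequality holds, with $-\eta$.
\item[(c)] In the first setting of (b), suppose $a/\mu_j\le\gamma$ for all $j$. Outside a negligible event, $\zeta\ge N$ implies $Q_j(N)\le\max\{Q_j(0)-1,H\}$ for all $j\in I$.
\end{enumerate}
\end{lemma}
{\em Proof: See Appendix A.}

\section{The Spread of Congestion}\label{sec:up}
This section proves the upper bounds on $\Ps$. We work in the stationary regime.

\subsection{Propagation along a chain of profiles}
\begin{lemma}[Chains]\label{lem:chain}
Fix $b,\eta,c_0>0$ with $be^{4\eta}\le a$, and fix profiles $w_0,\ldots,w_n$ that vanish outside $D(o,r)$ and satisfy $w_{k+1}\le be^{J*w_k}$. Let $I\subset\Phi$ be a set of at most $c_0/p$ links with receivers in $D(o,r)$ such that
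\begin{equation}
p\sum_{j\in I}K(y-x_j)w_k(y_j)\ge(J*w_k)(y)-\eta,\qquad y\in D(o,r),\; 0\le k\le n.
\label{enough}
\end{equation}
If all $j\in I$ with $w_0(y_j)>0$ are saturated, then each link $i\in\Phi$ with $y_i\in D(o,r)$ satisfies
\[ \Ps^{(i)}\le\exp\big(-(J*w_n)(y_i)+4\eta\big). \]
\end{lemma}
\begin{IEEEproof}
Let $\mathcal A_k(t)$ be the event that $V_y(t)\ge(J*w_k)(y)-3\eta$ for all $y\in D(o,r)$. We show by induction that, given $\Phi$, its complement is negligible. For $k=0$, the event holds a.s., since saturated links are always busy.

On $\mathcal A_k(t)$, \eqref{PV} gives
\[ P_j(t)\le\min\{1,e^{-(J*w_k)(y_j)+4\eta}\}\le\mu_j\triangleq\min\{1,a/w_{k+1}(y_j)\},\qquad j\in I. \]
By stationarity, $\mathcal A_k(t)$ holds for all $0\le t<N$ outside a negligible event. We apply the reverse form of \eqref{comp} with $t=N$ and $\sigma=0$, and use $\varphi_N(Q_j(0),\mu_j)\ge\varphi_N(0,\mu_j)\ge w_{k+1}(y_j)-o(1)$. Outside a negligible event,
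\[ V_y(N)\ge p\sum_{j\in I}K(y-x_j)w_{k+1}(y_j)-2\eta,\qquad y\in D(o,r). \]
Together with \eqref{enough}, this is $\mathcal A_{k+1}(N)$. The claim follows from $\mathcal A_n$ and \eqref{PV}.
\end{IEEEproof}

\subsection{Upper bound below the threshold}
Let $a<a_*$, $b<a$, and $be^{4\eta}\le a$. Take $w_0=0$ and $w_{k+1}=\min\{1,be^{J*w_k}\}\one_{D(o,r)}$. As $r\to\infty$, $w_k$ converges pointwise to the $k$-th iterate of $u\mapsto\min\{1,be^{Gu}\}$ started at $0$, and these iterates increase to $\rho(b)$. So $(J*w_n)(o)\ge G\rho(b)-\eta$ for suitable $n$ and $r$.

With probability tending to $1$, the links with receivers in $D(o,r)$ satisfy the hypotheses of Lemma \ref{lem:chain}, and then $\Ps\le e^{-G\rho(b)+5\eta}$. Letting $b\uparrow a$, we obtain
\begin{equation}
\P\big(\Ps\le e^{-G\rho(a)}+\eta'\big)\to1\quad\text{for each }\eta'>0.
\label{upper}
\end{equation}

\subsection{Proof of Theorem \ref{thm}(b)}
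Let $a>a_*$. Choose $b_0\in(a_*,a)$, and define $\eta$ by $a=b_0e^{5\eta}$. Let $w$ be the profile of Lemma \ref{lem:profile}(b) for $b_0$, let $v=J*w$, and let $D(o,r_0)$ be any disk containing the support of $w$. Choose $d>0$ such that $v$ varies by at most $\eta$ over distances up to $d$.

If $z_0,\ldots,z_n$ is a sequence with steps of length at most $d$, the translates $w_k=w(\cdot-z_k)$ form a chain as in Lemma \ref{lem:chain}, with $b=b_0e^\eta$. For a link with $\|y_i-z_n\|\le d$, the conclusion of the lemma is
\begin{equation}
\Ps^{(i)}\le e^{-v(o)+5\eta}<b_0e^{5\eta}=a,
\label{sat}
\end{equation}
so the link is saturated. Fix finitely many such sequences in $D(o,r_0+1)$ that start at $o$ and whose end points form a $d$-net of that disk.

Split the Poisson links into independent processes $\Phi_1$ and $\Phi_2$ of intensities $\lambda-1$ and $1$. Let $r=2r_0+1$ and $c_0=2\tau\pi r^2$. Call $z\in\Z^2$ \emph{open} if the links of $\Phi_1$ with receivers in $D(z,r)$ number at most $c_0/p$ and satisfy \eqref{enough} for all the fixed chains, translated by $z$. Call $z$ \emph{congested} if all links of $\Phi$ with receivers in $D(z,r_0)$ are saturated. By \eqref{sat}, the four neighbors of an open congested site are congested.

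Openness has a bounded range of dependence, and its probability tends to $1$. So the closed sites are $\kappa$-sparse with $\kappa\to0$. By the Peierls argument, $o$ belongs to an infinite cluster of open sites with probability tending to $1$.

It remains to find a congested site in this cluster. Suppose $D(z,r_0)$ contains $m$ receivers, and let $K_0>0$ be the value of $K$ at distance $2r_0+R$. Since $B_j(0)\ge A_j(-1)$, each of these links has $\Ps^{(i)}\le(1-p\xi K_0)^{m-1}$. This is less than $a$ if $m$ exceeds some $m_0(p)$. As $\Phi_2$ is independent of $\Phi_1$, an infinite open cluster a.s.\ contains a site $z$ with more than $m_0(p)$ receivers of $\Phi_2$ in $D(z,r_0)$. This site is congested, and hence so is the whole cluster.

So with probability tending to $1$, all links with receivers in $D(o,r_0)$ are saturated, including the typical one. Then \eqref{PV} and \eqref{campbell} give $\Ps\le\exp(-\int_{D(o,r_0)}J)+o(1)$ in probability, where $r_0$ is arbitrarily large. Conversely, for any initial state, $V_o(t)\le p\sum_jK(x_j)\to G$ in probability, so $\underline P\ge e^{-G}-o(1)$. With \eqref{order}, this proves part (b), including the statement on $\underline P$ and $\overline P$.\hfill$\blacksquare$

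\section{Recovery from Congestion}\label{sec:rec}
This section proves the lower bound on $\underline P$ for $a<a_*$. It is the harder direction, since saturation is permanent, whereas a free-flowing region is eventually disrupted by fluctuations and must be restored by its neighbors.

\subsection{Good sites and free sites}
Fix $b\in(a,a_*)$ and $\eta\in(0,1/2)$ with $ae^{16\eta}\le b$. Let $w$ be the profile of Lemma \ref{lem:profile}(a), and let $v=J*w$. Choose $d\in(0,1]$ such that $v$ varies by at most $\eta$ over distances up to $d$, and choose $r>1$ such that $w=1$ outside $D(o,r-1)$.

The \emph{sites} are now the points of $d\Z^2$, each with four neighbors. Time is divided into \emph{frames} of $N$ slots. For a site $z$, let
\[ I_z\triangleq\{j\in\Phi\colon w(y_j-z)<1\},\qquad \mu_j^z\triangleq e^{-v(y_j-z)-8\eta},\qquad h_z\triangleq\max_{j\in I_z}Q_j, \]
with $h_z=0$ if $I_z$ is empty. For $j\in I_z$, we have $w(y_j-z)\ge b$ and
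\begin{equation}
a/\mu_j^z\le e^{-8\eta}w(y_j-z).
\label{load}
\end{equation}
We call $z$ \emph{free} in the state $Q$ if $h_z\le H$ and
\begin{equation}
p\sum_{j\in I_z}K(y-x_j)\varphi_\sigma(Q_j,\mu_j^z)\le p\sum_{j\in I_z}K(y-x_j)w(y_j-z)+\eta
\label{free}
\end{equation}
for all $y\in D(z,r)$ and $0\le\sigma\le N$. A free site remains free if queue lengths are reduced. If $I_z$ is empty, $z$ is always free, and we call it an \emph{anchor}.

Let $M\triangleq(\log(1/p))^{2/(\alpha-2)}$. Link $j$ is \emph{near} $z$ if $y_j\in D(z,M)$. All other links satisfy $K(y-x_j)\le f_z(y_j)$ for $y\in D(z,r)$, where
\[ f_z(y')\triangleq2^\alpha\theta R^\alpha\|y'-z\|^{-\alpha}\one(\|y'-z\|>M). \]
Comparing the sum over all sites with an integral, we find $\beta=c\log^2(1/p)$ such that
\begin{equation}
\beta\sum_zf_z\le1\quad\text{everywhere.}
\label{beta}
\end{equation}

Let $\Phi^+$ be the union of $\Phi$ and an independent Poisson process of links of intensity $1$. The added links take no part in the dynamics. They will be used to locate an anchor. A site $z$ is \emph{good} if $\Phi^+$, and hence also $\Phi$, satisfies the following:
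\begin{enumerate}
\item[(G1)] $D(z,r)$ contains at most $2\tau\pi r^2/p$ receivers.
\item[(G2)] $p\sum_{j\text{ near }z}K(y-x_j)w(y_j-z)\le v(y-z)+\eta$ for all $y\in D(z,r)$.
\item[(G3)] $p\sum_jf_z(y_j)\le\eta/4$.
\end{enumerate}
The set of bad sites is $\kappa_p$-sparse, where $\kappa_p$ denotes a quantity of the form $\exp(-c\log^2(1/p))$. Indeed, (G1) and (G2) fail with probability at most $e^{-c/p}$ and have dependency degree $O(M^2)$. For (G3), take a finite set $F$ of sites. By \eqref{beta}, the inequality $e^x-1\le2x$ on $[0,1]$, and the Laplace functional of the PPP,
\[ \E\exp\Big(\beta p\sum_{z\in F}\sum_{j\ne o}f_z(y_j)\Big)\le\exp\Big(2\beta(\tau+p)|F|\int f_o\Big). \]
Since $\int f_o\to0$, all sites of $F$ violate (G3) with probability at most $e^{-\beta\eta|F|/8}$. The typical link changes the sums in (G2) and (G3) by at most $p$ and the count in (G1) by at most $1$, which does not affect these estimates.

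\subsection{One frame}
The next lemma says that a free site stays free and drains its neighbors, whatever the state of the rest of the network.
\begin{lemma}[One frame]\label{lem:frame}
Condition on $\Phi$ and $\Phi^+$, and take any initial state. There is a $\kappa_p$-sparse set of \emph{faults}, which are pairs of a good site and a frame, with the following property. Suppose $z$ is good, is free at the start of a frame, and has no fault in that frame. Let $z'$ be $z$ or a neighbor of $z$, and number the slots of the frame from $0$. Then:
\begin{enumerate}
\item[(i)] $h_{z'}(N)\le\max\{h_{z'}(0)-1,H\}$.
\item[(ii)] If $h_{z'}(0)\le H$, then $z'$ is free at time $N$.
\item[(iii)] $V_z(t)\le v(o)+4\eta$ throughout the frame.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
{\em Distant interferers.} Call a slot \emph{crowded} for $z$ if $\sum_jT_j(t)f_z(y_j)>\eta$. For a finite set $F$ of good sites, \eqref{beta} and (G3) give
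\[ \E\exp\Big(\beta\sum_jT_j(t)\sum_{z\in F}f_z(y_j)\Big)\le\exp\Big(2\beta p\sum_{z\in F}\sum_jf_z(y_j)\Big)\le e^{\beta\eta|F|/2}. \]
So a slot is crowded for all sites of $F$ with probability at most $e^{-\beta\eta|F|/2}$. Different slots are independent. Hence the pairs of a good site and a frame that contains a crowded slot form an $Ne^{-\beta\eta/2}$-sparse set. We declare them faults.

{\em The local system.} Let $\tilde Q$ be the system of the links near $z$ that starts from the true state at the beginning of the frame and has the same arrivals. Its services are
\[ \tilde S_i(t)=T_i(t)\one\Big(U_i(t)\le(1-\eta)\prod_{j\ne i,\ j\text{ near }z}\big(1-k_{ij}T_j(t)\tilde B_j(t)\big)\Big) \]
if $y_i\in D(z,r)$, and $\tilde S_i(t)=0$ otherwise. In a slot that is not crowded, the factors of $\Pi_i$ from the other links have a product of at least $1-\eta$. So if no slot of the frame is crowded, induction gives $Q_j\le\tilde Q_j$ for all near links throughout the frame.

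Suppose $z$ is free at time $0$. Let $\tilde V_y=p\sum_{j\text{ near }z}K(y-x_j)\tilde B_j$, and let $\zeta'$ be the first slot in which $\tilde V_y>v(y-z)+3\eta$ for some $y\in D(z,r)$. Before $\zeta'$, each link $j$ with $y_j\in D(z,r)$ is served with conditional probability at least
\[ p(1-\eta)\exp\Big(-\frac{v(y_j-z)+3\eta}{1-p}\Big)\ge pe^{-v(y_j-z)-6\eta}\ge p\mu_j^{z'}. \]
All links of $I_{z'}$ have their receivers in $D(z,r)$. By (G1) and \eqref{load}, Lemma \ref{lem:comp} thus applies to each of the five sets $I_{z'}$, with $\gamma=e^{-8\eta}$ and $\zeta\ge\zeta'$. We discard the negligible events of that lemma.

Take $t=\min\{\zeta',N\}$. By \eqref{comp} for $I_z$ with $\sigma=0$, followed by \eqref{free} with $\sigma=t$,
\[ p\sum_{j\in I_z}K(y-x_j)\tilde B_j(t)\le p\sum_{j\in I_z}K(y-x_j)w(y_j-z)+2\eta,\qquad y\in D(z,r). \]
For $j\notin I_z$, we have $\tilde B_j\le1=w(y_j-z)$. Hence (G2) gives $\tilde V_y(t)\le v(y-z)+3\eta$, which shows that $\zeta'>N$.

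Now (i) for $\tilde Q$ is Lemma \ref{lem:comp}(c). If $h_{z'}(0)\le H$, then Lemma \ref{lem:comp}(a) and \eqref{load} give $\varphi_{\sigma+N}(Q_j(0),\mu_j^{z'})\le w(y_j-z')$ for $j\in I_{z'}$. So \eqref{comp} for $I_{z'}$ with $t=N$ is \eqref{free} for $z'$ in the state $\tilde Q(N)$. Together with (i), this is (ii) for $\tilde Q$.

We declare a further fault if $z$ is free at time $0$ but $\zeta'\le N$ or one of (i) and (ii) fails for $\tilde Q$. In the absence of faults, (i) and (ii) pass to $Q$ by monotonicity, and (iii) follows from $\zeta'>N$ and (G3).

{\em Sparseness.} Given the past at the start of a frame, a fault of the second kind is negligible and depends only on the variables $A,T,U$ of the near links in that frame. Any finite set $F$ of site-frame pairs has a subset of at least $c|F|/M^2$ pairs in which the sites that share a frame are more than $2M$ apart. Conditioning frame by frame shows that the faults of the second kind are $\exp(-cp^{-c}/M^2)$-sparse. So the union of both kinds is $\kappa_p$-sparse.
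\end{IEEEproof}

\subsection{Renormalization}
We extract from Lemma \ref{lem:frame} two properties that are preserved under a change of scale. Suppose each good site carries $\{0,1\}$-valued processes $X_z(n)$ and $\omega_z(n)$, $n\ge0$, where $X_z=0$ stands for ``free'' and $\omega_z=1$ for ``fault''. Add a fictitious good site $*$ with $X_*=\omega_*=0$, which is a neighbor of each good anchor. For an integer $C\ge3$, we call this a \emph{$C$-system} if the following holds.
\begin{enumerate}
\item[(S1)] $X_z(0)=0$ and $X_z(n+1)\le X_z(n)+\omega_z(n)$.
\item[(S2)] If $z,z'$ are good neighbors, $X_{z'}(s)=0$, and $t\ge s$, then
\[ \sum_{n=s}^tX_{z'}(n)\le C\sum_{n=s}^{t-1}\big(X_z(n)+\omega_z(n)+\omega_{z'}(n)\big). \]
\item[(S3)] From some deterministic time on, the faults are $C^{-550}$-sparse.
\end{enumerate}
It suffices to verify (S2) for a single \emph{run}, that is, when $X_{z'}=1$ on $(s,t]$, since the intervals $[s,t)$ of different runs are disjoint.

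The sites are the blocks of level $0$. The blocks of level $k+1$ are obtained by partitioning the grid of level-$k$ blocks into squares of $25\times25$ members. A block is good if at most one of its members is bad. Let $Z_k$ be the level-$k$ block that contains $o$. Its \emph{core} is the set of its sites whose blocks of levels $0,\ldots,k$ are all good.

\begin{lemma}[Renormalization]\label{lem:ren}
Suppose that $Z_0,\ldots,Z_k$ are good, that the core of $Z_k$ contains an anchor, and that the good sites in $Z_k$ carry a $C$-system. Then
\[ \limsup_{n\to\infty}\frac1n\sum_{m<n}\E X_o(m)\le\frac1C. \]
\end{lemma}
{\em Proof: See Appendix B.}

\subsection{Proof of Theorem \ref{thm}(a)}
{\em The environment.} If the bad blocks of one level are $\kappa$-sparse, those of the next level are $(625\kappa)^2$-sparse, and $(625\kappa)^2\le\kappa/2$ for small $\kappa$. So with probability at least $1-2\kappa_p$, all $Z_k$ are good. Their cores then increase to an infinite set of good sites, which is determined by $\Phi^+$.

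Given $\Phi^+$, the process $\Phi$ is obtained by deleting each link other than the typical one independently with probability $1/(\lambda+1)$. By (G1), for a good site $z$ with $o\notin D(z,r)$, all links with receivers in $D(z,r)$ are deleted with a probability that is bounded away from $0$ for fixed $p$. These events are independent for disjoint disks. So a.s.\ the core of some $Z_k$ contains an anchor. We fix such $\Phi$, $\Phi^+$, and $k$.

{\em The $C$-system.} Let $n_0\ge1$ be an integer that exceeds the initial value of $h_z$ for all sites $z$ in $Z_k$. For $n\ge n_0$, let $X_z(n)=0$ if and only if $z$ is free at the start of frame $n-n_0$. Let $\omega_z(n)$ indicate a fault in that frame, and let $g_z(n)=(h_z-H)^+$ at its start.

We account for the initial backlogs by an artificial prehistory. For $n<n_0$, set $\omega_z(n)=1$, $X_z(n)=\one(n>0)$, and $g_z(n)=\min\{n,g_z(n_0)\}$. Then $g_z(n)=0$ whenever $X_z(n)=0$, and $g_z$ increases by at most $N$ per step.

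Property (S1) follows from Lemma \ref{lem:frame}(ii) with $z'=z$. For (S2), consider a run $(s,t]$ of $z'$ and a neighbor $z\ne*$. Call $n\in[s,t)$ \emph{helpful} if $X_z(n)=\omega_z(n)=0$. In a helpful step, $h_{z'}>H$, since otherwise Lemma \ref{lem:frame}(ii) would end the run. So $g_{z'}$ decreases by at least $1$, by Lemma \ref{lem:frame}(i). Since $g_{z'}(s)=0$ and $g_{z'}(t)\ge0$, the number of helpful steps is at most $N$ times the number of other steps. This is (S2) with $C=N+1$.

If $z=*$, then $z'$ is an anchor. Its only run lies in the prehistory, where $\omega_{z'}=1$, so (S2) holds again. Lastly, (S3) holds since $\kappa_p\le(N+1)^{-550}$ for small $p$.

{\em Conclusion.} By Lemma \ref{lem:ren}, the site $o$ is free and has no fault in an expected long-run fraction of at least $1-2/C$ of the frames. In these frames, Lemma \ref{lem:frame}(iii) and Lemma \ref{lem:profile}(a) give $V_o(t)\le G\rho(b)+5\eta$. So by \eqref{PV}, with probability at least $1-2\kappa_p$,
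\[ \underline P\ge\Big(1-\frac2C\Big)\exp\Big(-\frac{G\rho(b)+5\eta}{1-p}\Big). \]
Here $b$ may be arbitrarily close to $a$ and $\eta$ arbitrarily small. Combined with \eqref{order} and \eqref{upper}, this shows that $\underline P$, $\overline P$, and $\Ps$ tend to $e^{-G\rho(a)}$ in probability. This limit equals $a/\rho(a)>a$, so the typical link is stable with probability tending to $1$.\hfill$\blacksquare$

\section{Conclusions}
For dense static Poisson networks with ALOHA, the meta distribution with interacting queues and the critical arrival rate can be found exactly. The mean-field equation describes the network correctly once the right solution is chosen. The right solution is the global minimizer of a potential, which in general is not the one reached by iterating from the empty or from the backlogged network.

For $G\le1$, the dominant system gives the correct threshold. For $G>1$, the network sustains more traffic than the dominant system guarantees, by a factor that grows like $e^{G/2-1}$. But it sustains less than the free-flowing fixed point suggests, and it fails abruptly. At $G=4$, the success probability of almost all links falls from $0.76$ to $0.018$.

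The theorem describes an infinite network in the long run, with $t\to\infty$ taken before $p\to0$. The clusters and voids that select the state are very rare, so a network of moderate size may stay near the other fixed point for a long time. We have not quantified these scales, and we make no statement at $a=a_*$. Exact results for fixed $p$ remain open, as does the case of random link distances, where the interaction is not symmetric and the potential used here is not available.

\appendix
\subsection{Proof of Lemma \ref{lem:comp}}
\begin{IEEEproof}
(a) For the isolated queue started empty, $\varphi_\sigma(0,\mu)$ is non-decreasing in $\sigma$, and
\[ \E Q(n)=p\sum_{\sigma<n}\big(a-\mu\varphi_\sigma(0,\mu)\big). \]
Since this is non-negative for all $n$, we have $\varphi_\sigma(0,\mu)\le a/\mu$. Also, $Q(N)\le1+\max_{0\le k\le N}\sum_{t=k}^{N-1}(A(t)-S(t))$. The increments have non-positive mean and variance at most $2p$, so Doob's inequality gives $\E Q(N)=O(\sqrt{pN})$. Hence $a-\mu\varphi_N(0,\mu)=O((pN)^{-1/2})=o(1)$.

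A queue started at $q\le H$ coincides with the queue started empty once it has emptied. If it has not emptied by time $N$, then $q+\sum_{t<N}(A(t)-S(t))>0$. For $a/\mu\le\gamma$, this sum has mean at most $H-cpN$ and variance at most $2pN$. Since $H=o(pN)$, Chebyshev's inequality bounds the probability by $O(1/(pN))$.

(b) Both sides of \eqref{comp} are Lipschitz in $y$ with a constant that does not depend on $p$. So it suffices to prove it with $\eta/2$ for each fixed $y$, $t$, and $\sigma$. Let
\[ Y_s=p\sum_{j\in I}K(y-x_j)\varphi_{\sigma+t-s}(Q_j(s),\mu_j),\qquad 0\le s\le t. \]
The function $\varphi$ is non-decreasing in $q$, and one step of the isolated queue maps $\varphi_m$ to $\varphi_{m+1}$. Hence, with $\mathcal F_s$ denoting the past, $\E(Y_{s+1}\mid\mathcal F_s)\le Y_s$ for $s<\zeta$. So on $\{t\le\zeta\}$,
\[ Y_t-Y_0\le\sum_{s<t}\Delta_s,\qquad \Delta_s\triangleq Y_{s+1}-\E(Y_{s+1}\mid\mathcal F_s). \]

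A queue can change in slot $s$ only if $A_j(s)+T_j(s)\ge1$. Thus $|\Delta_s|\le p(\Xi_s+\E\Xi_s)$, where $\Xi_s=\sum_{j\in I}(A_j(s)+T_j(s))$ is independent of $\mathcal F_s$ and satisfies $\E e^{\Xi_s}\le e^{4c_0}$. It follows that $\E(e^{\vartheta\Delta_s/p}\mid\mathcal F_s)\le e^{c\vartheta^2}$ for $|\vartheta|\le1/2$. Choosing $\vartheta$ as a small multiple of $p^{1/2}$, we get
\[ \P\Big(\Big|\sum_{s<t}\Delta_s\Big|>\frac\eta2\Big)\le2\exp\Big(-\frac{\vartheta\eta}{2p}+c\vartheta^2N\Big), \]
which is at most $2\exp(-cp^{-1/2})$. The reverse inequality is proved in the same way.

(c) Let $e^{-\vartheta}=\sqrt\gamma$. For $t<\zeta$,
\[ \E\big(e^{\vartheta(A_j(t)-S_j(t))}\mid\mathcal F_t\big)\le\exp\big(p(1-e^{-\vartheta})(ae^\vartheta-\mu_j)\big)\le e^{-cp}. \]
So the event that $\zeta\ge N$ and $\sum_{t<N}(A_j(t)-S_j(t))\ge0$ has probability at most $e^{-cpN}$. For each $k$, the event that $\zeta\ge N$ and $\sum_{t=k}^{N-1}(A_j(t)-S_j(t))\ge H$ has probability at most $e^{-\vartheta H}$. Exclude all these events. If $Q_j>0$ throughout $[0,N)$, then $Q_j(N)\le Q_j(0)-1$. Otherwise, starting from the last slot in which the queue is empty gives $Q_j(N)\le H$.
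\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:ren}}
\begin{IEEEproof}
We show that a $C$-system on the sites induces a $C^{125}$-system on the blocks of level $1$, and then iterate. Since $C\ge3$, we have $(C+1)^{75}\le C^{100}$ and $C^{25}>10^{11}$.

{\em Paths.} Let $z_0,\ldots,z_m$ be a path of distinct good sites with $m\le75$, where $z_0=*$ is allowed. Suppose $X_{z_i}(s)=0$ for all $i\ge1$. Let $x_i=\sum_{n=s}^tX_{z_i}(n)$, and let $\Omega$ be the number of faults on the path during $[s,t]$. By (S2), $x_i+\Omega\le(C+1)(x_{i-1}+\Omega)$, and so
\begin{equation}
x_m\le C^{100}(x_0+\Omega).
\label{path}
\end{equation}
A good block has at least $624$ good sites, and any two of them are joined within the block by a path of at most $50$ edges through good sites. Two adjacent good blocks contain a pair of adjacent good sites.

{\em The block system.} Let $L=C^{250}$, and call $[nL,(n+1)L)$ the $n$-th \emph{epoch}. For a good block $Z$, a time is \emph{clean} if $X_z=0$ at all good sites of $Z$. Let $\omega'_Z(n)=1$ if $Z$ has at least $250$ faults in epoch $n$. Let $X'_Z(0)=0$, and let $X'_Z(n+1)=0$ if and only if $\omega'_Z(n)=0$ and epoch $n$ contains a clean time. A good block is an anchor if one of its good members is.

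{\em Property (S1).} Suppose $X'_Z(n)=\omega'_Z(n)=0$. There is a clean time $s\in[(n-1)L,nL]$ such that $Z$ has fewer than $500$ faults in $[s,(n+1)L)$; for $n=0$, take $s=0$. So some good site $z_0\in Z$ has no fault in this interval, and by (S1), $X_{z_0}=0$ throughout it. By \eqref{path},
\begin{equation}
\sum_{z\in Z\text{ good}}\ \sum_{m\text{ in epoch }n}X_z(m)\le625\cdot500\,C^{100}\le C^{125}.
\label{few}
\end{equation}
This is less than $L$, so epoch $n$ contains a clean time, and $X'_Z(n+1)=0$.

{\em Property (S2).} Let $(s,t]$ be a run of $Z'$ of length $\ell=t-s\ge1$, and let $Z$ be a good neighbor of $Z'$, possibly $*$. Call epoch $n\in[s,t)$ \emph{exceptional} if $X'_Z(n)+\omega'_Z(n)+\omega'_{Z'}(n)\ge1$, and let $\nu$ be the number of exceptional epochs. By (S1), $\omega'_{Z'}(s)=1$, so $\nu\ge1$.

Let $s_0\in[(s-1)L,sL]$ be a clean time of $Z'$. Let $z_0$ be a good site of $Z$ that is adjacent to a good site of $Z'$, or $z_0=*$ if $Z=*$. Consider the interval $[s_0,tL)$. Let $x_0$ be the sum of $X_{z_0}$ over it, and let $\Omega$ count the faults in $Z'\cup\{z_0\}$ during it.

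The exceptional epochs and the initial piece $[s_0,sL)$ each contribute at most $627L$ to $x_0+\Omega$. By \eqref{few}, each other epoch contributes at most $C^{125}+500$. Hence
\[ x_0+\Omega\le1254\,\nu L+2\ell C^{125}. \]
In at least $\ell-\nu$ epochs $n\in[s,t)$, we have $\omega'_{Z'}(n)=0$ and $X'_{Z'}(n+1)=1$, so these epochs contain no clean time of $Z'$. Summing \eqref{path} over the good sites of $Z'$ gives
\[ (\ell-\nu)L\le625\,C^{100}\big(1254\,\nu L+2\ell C^{125}\big). \]
Since $1250\,C^{225}\le L/2$, it follows that $\ell\le C^{125}\nu$.

{\em Property (S3).} Distinct block-epoch pairs consist of disjoint sets of at most $625L$ site-time pairs. By the union bound over the positions of $250$ faults in each, the block faults are, from some epoch on, $\kappa'$-sparse with
\[ \kappa'=(625\,L\,C^{-550})^{250}\le C^{-275\cdot250}=(C^{125})^{-550}. \]

{\em Iteration.} The good blocks of level $j\le k$ thus carry a $C_j$-system, where $C_j=C^{125^j}$. Let $e_j$ be the upper limit of the time averages of the expectation of the variable $X$ of $Z_j$. In an epoch in which $Z_{j+1}$ is free and has no fault, \eqref{few} shows that $Z_j$ is not free for a fraction of at most $1/C_{j+1}$ of the time. Hence
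\[ e_j\le e_{j+1}+C_{j+1}^{-550}+C_{j+1}^{-1}. \]
The block $Z_k$ is an anchor, because its core contains one. So (S2) with $z=*$ and (S3) give $e_k\le C_k^{-549}$. Altogether,
\[ e_0\le C^{-549}+2\sum_{j\ge1}C_j^{-1}\le\frac1C. \]
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{H16} M.~Haenggi, ``The meta distribution of the SIR in Poisson bipolar and cellular networks,'' {\em IEEE Trans. Wireless Commun.}, vol.~15, 2016. arXiv:1506.01644.
\bibitem{Z16} Y.~Zhong, M.~Haenggi, T.~Q.~S. Quek, and W.~Zhang, ``On the stability of static Poisson networks under random access,'' {\em IEEE Trans. Commun.}, vol.~64, 2016.
\bibitem{YQP} H.~H. Yang, T.~Q.~S. Quek, and H.~V. Poor, ``A unified framework for SINR analysis in Poisson networks with traffic dynamics,'' {\em IEEE Trans. Commun.}, vol.~69, 2021. arXiv:2007.10821.
\bibitem{RE88} R.~R. Rao and A.~Ephremides, ``On the stability of interacting queues in a multiple-access system,'' {\em IEEE Trans. Inf. Theory}, vol.~34, 1988.
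\bibitem{C19} G.~Chisci, H.~ElSawy, A.~Conti, M.-S. Alouini, and M.~Z. Win, ``Uncoordinated massive wireless networks: Spatiotemporal models and multiaccess strategies,'' {\em IEEE/ACM Trans. Netw.}, vol.~27, 2019.
\bibitem{YQ19} H.~H. Yang and T.~Q.~S. Quek, ``Spatio-temporal analysis for SINR coverage in small cell networks,'' {\em IEEE Trans. Commun.}, vol.~67, 2019.
\bibitem{SH10} K.~Stamatiou and M.~Haenggi, ``Random-access Poisson networks: Stability and delay,'' {\em IEEE Commun. Lett.}, vol.~14, 2010.
\bibitem{SB17} A.~Sankararaman and F.~Baccelli, ``Spatial birth-death wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{BMP12} C.~Bordenave, D.~McDonald, and A.~Prouti\`ere, ``Asymptotic stability region of slotted Aloha,'' {\em IEEE Trans. Inf. Theory}, vol.~58, 2012. arXiv:0809.5023.
\bibitem{CH75} A.~B. Carleial and M.~E. Hellman, ``Bistable behavior of ALOHA-type systems,'' {\em IEEE Trans. Commun.}, vol.~23, 1975.
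\bibitem{AAB} A.~AlAmmouri, J.~G. Andrews, and F.~Baccelli, ``Stability and metastability of traffic dynamics in uplink random access networks,'' arXiv:1906.04683, 2019.
\bibitem{LP66} J.~L. Lebowitz and O.~Penrose, ``Rigorous treatment of the van der Waals-Maxwell theory of the liquid-vapor transition,'' {\em J. Math. Phys.}, vol.~7, 1966.
\bibitem{KRU} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Wave-like solutions of general one-dimensional spatially coupled systems,'' arXiv:1208.5273, 2012.
\bibitem{Y14} A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof of Maxwell saturation for coupled scalar recursions,'' {\em IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{DN94} R.~Durrett and C.~Neuhauser, ``Particle systems and reaction-diffusion equations,'' {\em Ann. Probab.}, vol.~22, 1994.
\bibitem{N94} C.~Neuhauser, ``A long range sexual reproduction process,'' {\em Stochastic Process. Appl.}, vol.~53, 1994.
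\bibitem{G01} P.~G\'acs, ``Reliable cellular automata with self-organization,'' {\em J. Stat. Phys.}, vol.~103, 2001.
\bibitem{L62} R.~M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' {\em Proc. Cambridge Philos. Soc.}, vol.~58, 1962.
\end{thebibliography}

\end{document}
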